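# Almost sure ballistic motion in the quenched Edwards–Wilkinson equation: all dimensions and the optimal moment exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u-f(x,u)+F$ on $\mathbb R^d$, where $f\ge0$ is a field of random obstacles of unbounded strength. Suppose the strengths have a moment of order $p>3/2$ if $d=1$, or $p>1$ if $d\ge2$. We prove that, almost surely, $\liminf_{t\to\infty}u(x,t)/t\ge F-CF^{1-\sigma}$ for some $\sigma>0$. The exponents $3/2$ and $1$ cannot be lowered. Under a higher moment assumption we also determine the mean speed up to an error $O(1/F)$.

## 1. Introduction

Consider
$$u_t=\Delta u-f(x,u)+F\quad\text{in }\mathbb R^d\times(0,\infty),\qquad u(\cdot,0)=0.\tag{1}$$
Here $F>0$, and $f:\mathbb R^d\times\mathbb R\to[0,\infty)$ is a random, locally Lipschitz function with $f(\cdot,0)=0$. The main example is the **lattice model**
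$$f(x,y)=\sum_{i\in\mathbb Z^d,\,j\in\mathbb Z}f_{ij}\,\phi(x-i,\,y-j-\tfrac12).$$
The strengths $f_{ij}\ge0$ are i.i.d. The shape $\phi\in C^1$ takes values in $[0,1]$ and is supported in $[-\delta,\delta]^{d+1}$, where $\delta<1/2$.

Let $u^R$ solve (1) in the ball $B_R$ with zero boundary values. By comparison, $0\le u^R\le Ft$, and $u^R$ is nondecreasing in $t$ and in $R$. By interior estimates, $u=\lim_R u^R$ is a classical solution of (1), with
$$0\le u\le Ft,\qquad u_t\ge0 .$$
We always work with this solution. It is the smallest nonnegative classical solution, so our lower bounds hold for every other one.

### Previous results

Coville, Dirr and Luckhaus [4] treated the lattice model with $d=1$ and exponential tails. They showed that there is no nonnegative stationary solution when $F$ is large. In the same setting, Dondl and Scheutzow [7] proved
$$\mathbb E\int_0^1u(x,t)\,dx\ge V(F)\,t,$$
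with an explicit $V(F)\le F/4$ that is positive for large $F$. They obtained an almost sure bound for $\limsup u/t$, but not for $\liminf u/t$.

In [8] they extended these results to all dimensions for a spatially discrete equation, again assuming exponential moments. Among the open problems listed there are:

1. the continuum equation on $\mathbb R^d$;
2. almost sure positivity of $\liminf u/t$ for large $F$;
3. obstacles with heavy tails.

In the other direction, pinning for small $F$ was proved in [5]. For Poisson obstacles, Dondl, Jesenko and Scheutzow [6] proved pinning for *every* $F$ if some moment of order less than $\frac12+\frac1d$ is infinite. They note that this "infinite pinning" had been excluded only under exponential moments.

Criteria for ballistic motion are also known for fully discrete dynamics (Bodineau and Teixeira [2]) and for planar forced mean curvature flow with bounded coefficients (Fischer and Ingmanns [10]). They do not cover (1).

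### New results

We solve problems 1–3 for equation (1). Put
$$p_1=\tfrac32,\qquad p_d=1\quad(d\ge2),$$
$$\xi_{ij}=\max\{f(x,y):|x-i|_\infty\le2,\ j\le y\le j+1\}.$$

**Hypothesis $(H_p)$.** The field $(\xi_{ij})$ on $\mathbb Z^{d+1}$ has a finite range of dependence, and $\sup_{i,j}\mathbb E\,\xi_{ij}^p<\infty$.

Finite range means that subfamilies indexed by sets farther apart than a fixed distance are independent. No stationarity is assumed. The hypothesis holds for the lattice model, and for the Poisson model of [5, 6], whenever the strengths have a finite $p$-th moment.

**Theorem 1.** *Let $d\ge1$ and assume $(H_p)$ for some $p>p_d$. There are $\sigma=\sigma(d,p)>0$ and $C<\infty$ such that the following holds for every $F>0$, with $V(F)=F-CF^{1-\sigma}$.*

*(a) Almost surely, for every bounded set $B\subset\mathbb R^d$,*
$$\liminf_{t\to\infty}\ \inf_{x\in B}\frac{u(x,t)}t\ge V(F).$$

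*(b) $\mathbb E\,u(x,t)\ge V(F)\,t$ for all $x\in\mathbb R^d$ and $t>0$.*

*The constant $C$ depends only on $d$, $p$, the range of dependence and the moment bound.*

The exponent $p_d$ is optimal in every dimension.

**Theorem 2.** *Consider the lattice model with $\phi\not\equiv0$, and let $F>0$ be arbitrary.*

*(a) If $d=1$ and $\mathbb E f_{00}^{3/2}=\infty$, then almost surely $\liminf_{t\to\infty}u(x,t)/t=0$ for all $x$.*

*(b) If $d\ge1$ and $\mathbb E f_{00}=\infty$, then almost surely $\sup_t u(\cdot,t)$ is locally bounded.*

In particular, the exponent $\frac12+\frac1d$ from [6] is the true threshold for $d\le2$, but not for $d\ge3$.

With more moments, and in particular under the hypotheses of [7], we identify the mean speed at large force.

**Theorem 3.** *In the lattice model, assume $\mathbb E f_{00}^p<\infty$ for some $p>4p_d$. Put $\bar f=\mathbb E f_{00}\int\phi$ and $\bar u(t)=\mathbb E\int_{[0,1]^d}u(x,t)\,dx$. There is $C<\infty$ such that for all $F,t>0$,*
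$$\bar u(t)\ge(F-C)\,t,\qquad \big|\bar u(t)-(F-\bar f)\,t\big|\le\frac{C(1+t)}F .$$

We do not settle the borderline case in which the moment of order $p_d$ is finite and all higher moments are infinite. Nor do we prove that $u/t$ converges, or exclude a sub-ballistic regime at intermediate forces.

### Method

An obstacle of strength $\xi$ effectively exerts a force of order $\sqrt\xi$, as the supersolutions in [6] suggest. Section 2 turns this into a lemma that excludes contact with a lower barrier. Section 3 bounds the obstacles that a graph can meet in terms of its Hessian, simultaneously for all graphs. Section 4 builds a barrier recursively. Maximal regularity controls its Hessian by the forces it has met, and this closes the estimate.

Several ideas are borrowed. Suprema over small balls are a device of Caffarelli [3]. Counting admissible interfaces goes back to [4, 7], and our count is a piecewise affine entropy bound in the style of Birman and Solomyak. Splitting heavy-tailed weights into sparse Bernoulli fields follows the theory of greedy lattice animals [12].

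### Notation and quoted results

"Dyadic" means an element of $\{1,2,4,\dots\}$. We write $P_t=e^{t\Delta}$, $Q_\ell=\mathbb Z^d\cap[-\ell,\ell]^d$ and $\Box_i=i+[-\frac12,\frac12]^d$. Besides textbook facts we use three results.

**(CZ)** Let $1<r<\infty$, $0<s<d$ and $\rho(x)=(1+|x|)^{s-d}$. If $w(t)=\int_0^tP_{t-t'}G(t')\,dt'$, then for every $T$,
$$\int_0^T\!\!\int|D^2w|^r\rho\,dx\,dt\le C(d,r,s)\int_0^T\!\!\int|G|^r\rho\,dx\,dt .$$
This is the parabolic Calderón–Zygmund inequality for the Muckenhoupt $A_1$ weight $\rho$; see [9, 13].

**(BE)** For independent centred random variables and $1\le p\le2$, we have $\mathbb E|\sum X_j|^p\le2\sum\mathbb E|X_j|^p$ [1].

**(KW)** If the i.i.d. increments $X$ of a random walk satisfy $-\infty\le\mathbb EX<0$ and $\mathbb E(X_+)^2<\infty$, then the supremum of the walk is integrable [11].

## 2. A touching lemma

For continuous $b:\mathbb R\to[0,\infty)$ and $J\ge1$, define the effective strength
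$$h_J(b,y)=\min\Big\{1,\max_{|z-y|\le J}b(z)\Big\}+\sup_{L\ge1}\min\Big\{L,\ \frac1L\int_{y-L}^{y+L}b\Big\}.\tag{2}$$
A single bump of large area $A$ contributes at most $\sqrt A$ to the second term.

**Lemma 4.** *For every $\Lambda\ge1$ there is $J=J(d,\Lambda)$ with the following property. Let $t_0,m>0$, $y_0\in\mathbb R$ and $a\in\mathbb R^d$. Let $\varphi$ be smooth on $\overline B_2\times[0,t_0]$, with*
$$\varphi_t-\Delta\varphi\le1-m,\qquad|\nabla\varphi-a|+|\nabla\Delta\varphi|\le\Lambda m,\qquad|\varphi-y_0|\le\Lambda(1+m+|a|).\tag{3}$$
*Let $U$ be continuous on $\overline B_1\times[0,t_0]$ and $C^{2,1}$ for $t>0$, with*
$$U_t\ge0,\qquad U_t-\Delta U\ge1-b(U),\qquad U\ge\varphi,\qquad U(\cdot,0)\ge\varphi(\cdot,0)+m .$$
*If $m\ge J\,h_J(b,y_0)$, then $U(0,t_0)>\varphi(0,t_0)$.*

*Proof.* Put
$$\theta=\frac1{8d},\qquad c_0=\frac{\theta}{6000\,d\Lambda^3},\qquad J=\frac8{\theta c_0^2},$$
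$$L=2\Lambda(1+m+|a|),\qquad I=[y_0-L,\,y_0+L].$$
Every number within distance $m$ of a value of $\varphi$ lies in the interior of $I$. Suppose that $U(0,t_0)=\varphi(0,t_0)$. There are three cases:

- (A) $|a|>4\Lambda(1+m)$;
- (B) $|a|\le4\Lambda(1+m)$ and $m>4$;
- (C) $|a|\le4\Lambda(1+m)$ and $m\le4$.

In case (C) we have $L\le50\Lambda^2\le J$ and $h_J(b,y_0)\le m/J<1$. Hence $b\le m/J<m$ on $I$. At the contact point, however,
$$1-b(U)\le U_t-\Delta U\le\varphi_t-\Delta\varphi\le1-m,$$
a contradiction. It remains to treat (A) and (B).

*Step 1: perturbing $\varphi$.* Let $\psi=\varphi+\theta m(1-2|x|^2)$. Then
$$\psi_t-\Delta\psi\le1-\frac m2,\qquad|\nabla\psi-a|\le2\Lambda m .$$
Put $r_0=0$ in case (A) and $r_0=\theta/(28\Lambda)$ in case (B). For $|x|\le1$ set
$$\psi^*(x,t)=\max_{|z|\le r_0}\psi(x+z,t).$$
In case (B) we have $|\nabla\psi|\le7\Lambda m$. So in both cases $\psi\le\psi^*\le\psi+\theta m/4$.

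*Step 2: transforming $U$.* Since $h_J(b,y_0)\le m/J<L$, definition (2) gives $\int_Ib\le Lm/J$. Put $\lambda=c_0L$ and
$$\Phi(y)=y_0+\int_{y_0}^y\exp\Big(\lambda^{-2}\int_{y'}^\infty b\,\mathbf 1_I\Big)\,dy'.$$
The exponent is at most $\theta m/(8L)\le\frac12$, so $0\le\Phi'-1\le\theta m/(4L)$. Thus $1\le\Phi'\le2$ everywhere, and in the interior of $I$,
$$|\Phi(y)-y|\le\frac{\theta m}4,\qquad\Phi''=-\lambda^{-2}b\,\Phi'.\tag{4}$$

*Step 3: a new contact point.* On the parabolic boundary of $B_1\times(0,t_0]$ we have $U\ge\psi+\theta m$. There,
$$\Phi(U)\ge\Phi(\psi+\theta m)\ge\psi+\tfrac34\theta m>\psi^*.$$
At $(0,t_0)$ we have $\Phi(U)\le\varphi+\theta m/4<\psi^*$. So there is a first time $t_1>0$ at which $\Phi(U)=\psi^*$ at some point $X_1=(x_1,t_1)$, and $|x_1|<1$. By (4), applied at $\psi^*(X_1)\pm\theta m/4$, we have $|U-\psi^*|\le\theta m/4$ at $X_1$. Hence $U(X_1)$ lies in the interior of $I$.

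Let $z$ attain the maximum defining $\psi^*(X_1)$, and put $X_2=(x_1+z,t_1)$. The function $\Phi(U)-\psi(\cdot+z,\cdot)$ is nonnegative for $t\le t_1$ and vanishes at $X_1$. Evaluating $U$ and its derivatives at $X_1$, we get
$$\Phi'(U)\nabla U=\nabla\psi(X_2),\qquad\psi_t(X_2)\ge\Phi'(U)U_t\ge0,\qquad(\partial_t-\Delta)\Phi(U)\le1-\frac m2 .\tag{5}$$

*Step 4: $|\nabla\psi(X_2)|\ge2\lambda$.* In case (A), $|\nabla\psi|\ge|a|/2\ge L/(5\Lambda)\ge2\lambda$.

In case (B), (5) gives $\Delta\psi(X_2)\ge m/2-1\ge m/4$. Since $|\nabla\Delta\psi|\le\Lambda m$, we have $\Delta\psi(\cdot,t_1)\ge m/8$ on $\overline B_{r_0}(x_1)$. In particular $|z|=r_0$. The function
$$\psi(x,t_1)-\frac m{16d}|x-x_1|^2$$
is subharmonic on this ball. Its maximum is attained on the boundary sphere, and therefore at $x_1+z$. Its outward derivative there is nonnegative. Since $L\le\frac{25}2\Lambda^2m$, we obtain $|\nabla\psi(X_2)|\ge mr_0/(8d)\ge2\lambda$.

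*Step 5.* By (5) and Step 4, $|\nabla U(X_1)|\ge\lambda$. So at $X_1$, by (4),
$$(\partial_t-\Delta)\Phi(U)\ge\Phi'(U)\Big(1-b(U)+b(U)\frac{|\nabla U|^2}{\lambda^2}\Big)\ge1 .$$
This contradicts (5). ∎

## 3. How many obstacles can a graph meet?

Put
$$k=\min(d,2),\qquad\alpha=\frac k{k+2},\qquad\beta=\frac65\alpha .$$
Then $p_d=1/(2\alpha)$ and $\alpha<\beta<1$.

For dyadic $\ell$, a *slice* is a set $\Sigma=[-\ell,\ell]^k\times\{i'\}$ with $i'\in\mathbb Z^{d-k}\cap[-\ell,\ell]^{d-k}$. If $d\le2$, the only slice is $[-\ell,\ell]^d$. For $v\in C^2(\mathbb R^d)$ define, using $k$-dimensional integrals,
$$\mathcal E_\Sigma(v)=\int_\Sigma\big(|D^2v|+\ell^{-2}|v|\big),\qquad[v]_\ell=\ell^{-d}\sum_\Sigma\mathcal E_\Sigma(v).$$

For $q>0$, call a random set $\mathcal M\subset\mathbb Z^{d+1}$ *$q$-sparse* if its indicator field has a finite range of dependence and $\mathbb P(z\in\mathcal M)\le q$ for all $z$. Constants in this section may depend on $d$ and on that range.

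**Lemma 5.** *Let $\mathcal M$ be $q$-sparse, let $K>0$, and put $\pi=\min\{1,\,q+(Kq)^\alpha\}$. For each dyadic $\ell$ there is a random variable $Z\ge0$ with $\mathbb EZ\le C\min\{\pi,1/\ell\}$ such that*
$$\ell^{-d}\,\#\{i\in Q_\ell:(i,\lfloor v(i)\rfloor)\in\mathcal M\}\le C\pi+Z$$
*for all $v\in C^2(\mathbb R^d)$ with $[v]_\ell\le K$.*

*Proof.* Assume $\pi<1$, since otherwise the claim is trivial. Choose a dyadic $\lambda$ with $\pi\le\lambda^{-k}<2^k\pi$, and put
$$H=\frac1{q\lambda^k},\qquad\nu=(\ell/\lambda)^k .$$
Then $H\ge1$ and $K\lambda^2\le H$.

Call the points $(i,\lfloor v(i)\rfloor)$ the *sites* of $v$, and those in $\mathcal M$ its *hits*. Fix a slice $\Sigma$. For integers $n\ge1$ let
$$\mathcal V_n=\{v:\mathcal E_\Sigma(v)\le nH\lambda^{k-2}\}.$$
Let $S_n$ be the largest number of hits over $\Sigma$ of a function in $\mathcal V_n$.

We use two facts. First, for a deterministic finite set $E\subset\mathbb Z^{d+1}$,
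$$\mathbb E\,e^{\#(\mathcal M\cap E)}\le e^{Cq\,\#E}.\tag{6}$$
To see this, split $E$ into boundedly many residue classes on which the indicators are independent, and use Hölder's inequality.

Second, $W^{2,1}$ embeds in $L^\infty$ on cubes of dimension $k\le2$. By Poincaré's inequality and scaling, on each $k$-cube $\Gamma\subset\Sigma$ of side $l$ there is an affine function $a_\Gamma$ with
$$\max_\Gamma|v-a_\Gamma|\le Cl^{2-k}\int_\Gamma|D^2v|.\tag{7}$$
Taking $\Gamma=\Sigma$ and using the equivalence of norms on affine functions, we obtain
$$\max_\Sigma|v|\le C\ell^{2-k}\mathcal E_\Sigma(v)\le C(\ell/\lambda)^{2-k}nH\qquad(v\in\mathcal V_n).\tag{8}$$

*The case $\lambda>\ell$.* Here $\nu<1$. By (8), the sites over $\Sigma$ of all $v\in\mathcal V_n$ lie in one deterministic set of at most $C\ell^knH=Cn\nu/q$ points. By (6) and convexity,
$$\mathbb Ee^{S_n}-1\le e^{Cn\nu}-1\le\nu e^{Cn}.\tag{9}$$

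*The case $\lambda\le\ell$.* Here $\nu$ is a positive integer. Suppose first that $n\ge\nu$. Consider all cubes $\Gamma\subset\Sigma$ of side $2\lambda$ with vertices on the grid $\lambda\mathbb Z^k$. There are at most $C\nu$ of them, and they cover $\Sigma$ with bounded overlap. Assign to $v\in\mathcal V_n$ the *code* consisting of the integers
$$z(x)=\lfloor v(x)/H\rfloor\quad(x\in\Sigma\text{ a grid point}),\qquad e_\Gamma=\Big\lceil H^{-1}\max_\Gamma|v-a_\Gamma|\Big\rceil .$$

By (7), $\sum_\Gamma e_\Gamma\le Cn$. A second difference of $z$ in a coordinate direction, taken inside $\Gamma$, has absolute value at most $4e_\Gamma+2$. So these second differences and the $e_\Gamma$ form a list of at most $Cn$ integers whose absolute values sum to at most $Cn$. There are at most $e^{Cn}$ such lists.

The array $z$ is determined by its second differences and its $2^k$ values on a corner cell of the grid. By (8), these values are bounded by $Cn^2$. Hence there are at most $e^{Cn}$ codes.

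Suppose $v$ and $v'$ have the same code. Their affine approximations differ by at most $H(1+2e_\Gamma)$ at the vertices of $\Gamma$, and hence on all of $\Gamma$. So $|v-v'|\le H(1+4e_\Gamma)$ on $\Gamma$. The sites over $\Sigma$ of all functions with a given code therefore lie in a deterministic set of size at most
$$C\lambda^kH\sum_\Gamma(1+e_\Gamma)\le Cn/q .$$
Summing (6) over the codes gives $\mathbb Ee^{S_n}\le e^{Cn}$ for $n\ge\nu$. Since $S_n$ is nondecreasing in $n$,
$$\mathbb Ee^{S_n}\le e^{C(n+\nu)}\qquad\text{for all }n\ge1.\tag{10}$$

*Conclusion.* For a large constant $B$, put $M_\Sigma=\max_{n\ge1}\big(S_n-B(n-1)\big)\ge0$. Then
$$e^{M_\Sigma}-1\le\sum_{n\ge1}e^{-B(n-1)}\big(e^{S_n}-1\big).$$
By (9) or (10), $\mathbb Ee^{M_\Sigma}\le e^{C'\nu}$ for a constant $C'$. Jensen's inequality and the bound $x_+\le e^x$ give
$$\mathbb E(M_\Sigma-C'\nu)_+\le\min\{C'\nu,1\}.$$

Every $v$ has at most $M_\Sigma+B\,\mathcal E_\Sigma(v)/(H\lambda^{k-2})$ hits over $\Sigma$. If $[v]_\ell\le K$, the second terms sum over the slices to at most $B\ell^d\lambda^{-k}$. There are at most $C\ell^{d-k}$ slices, so the lemma holds with
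$$Z=\ell^{-d}\sum_\Sigma(M_\Sigma-C'\nu)_+ .\qquad∎$$

**Corollary 6.** *Let $(\mathcal M_\iota)$ be a countable family of $q_\iota$-sparse sets with a common range of dependence. Let $a_*,a_\iota\ge0$ and $L_\iota\ge1$ be deterministic. Suppose that*
$$0\le g(i,y)\le a_*+\sum_\iota a_\iota\,\mathbf 1\{(i,\lfloor y/L_\iota\rfloor)\in\mathcal M_\iota\},$$
*and that for some $\eta\in(0,1)$,*
$$\Theta:=a_*+\sum_\iota a_\iota\big(q_\iota+(q_\iota/L_\iota)^\alpha\big)^{1-\eta}<\infty .$$
*Then there are random variables $Y_\ell$, for dyadic $\ell$, such that*
$$\ell^{-d}\sum_{i\in Q_\ell}g(i,v(i))\le Y_\ell\,(1+[v]_\ell)^\beta\qquad\text{for all }v\in C^2(\mathbb R^d).$$
*They satisfy $\mathbb EY_\ell\le C\Theta$ and, almost surely, $\limsup_\ell Y_\ell\le C\Theta$.*

*Proof.* For each $\iota$ and each dyadic $K$, apply Lemma 5 to $v/L_\iota$ with the bound $K/L_\iota$. This gives numbers $\pi_{\iota,K}\le K^\alpha\big(q_\iota+(q_\iota/L_\iota)^\alpha\big)$ and variables $Z_{\iota,K,\ell}$. Put
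$$Y_\ell=Ca_*+C\sum_{K\text{ dyadic}}K^{-\beta}\sum_\iota a_\iota(\pi_{\iota,K}+Z_{\iota,K,\ell}).$$
Given $v$, choose $K$ with $K/2<1+[v]_\ell\le K$. This yields the stated inequality.

We have $\pi_{\iota,K}\le\pi_{\iota,K}^{1-\eta}$ and $\mathbb EZ_{\iota,K,\ell}\le C\ell^{-\eta}\pi_{\iota,K}^{1-\eta}$. Since $\beta>\alpha$, the deterministic part of $Y_\ell$ is at most $C\Theta$, and its random part has mean at most $C\Theta\ell^{-\eta}$. These means are summable over dyadic $\ell$, so the random part tends to zero almost surely. ∎

The bound holds for all $v$ at once. We may therefore apply it to functions that depend on the environment.

## 4. Proof of Theorem 1

We may assume $p\le2$. We may also assume that $F$ is large, since enlarging $C$ makes $V(F)\le0$ for the remaining $F$. Constants in this section do not depend on $F$.

Since $2p\alpha>1$, we can fix $r$ and $\eta\in(0,1)$ with
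$$1<r<2p\alpha(1-\eta).$$
Put $s=\frac52\alpha$. Then $2\beta<s<d$ and $s\le\frac54$. Also put
$$\tau=F^{-(p-1)/(2p)},\qquad\mu=\tau^{1/2}.$$

Let $U=u/F$ and $b_i(y)=F^{-1}\max_{|x-i|_\infty\le2}f(x,Fy)$. Then $0\le U\le t$, $U_t\ge0$, and
$$U_t-\Delta U\ge1-b_i(U)\qquad\text{for }|x-i|_\infty\le2 .$$
Write $h(i,y)=h_J(b_i,y)$. The constant $J=J(d,p)$ will be fixed in §4.3.

### 4.1. The effective strength along a graph

**Lemma 7.** *For any fixed $J$ and all large $F$, there are random variables $Y_\ell$ such that*
$$\ell^{-d}\sum_{i\in Q_\ell}h(i,v(i))^r\le Y_\ell(1+[v]_\ell)^\beta$$
*for all dyadic $\ell$ and all $v\in C^2(\mathbb R^d)$. They satisfy $\mathbb EY_\ell\le C\mu^r$ and, almost surely, $\limsup_\ell Y_\ell\le C\mu^r$. In particular, $h$ is almost surely finite everywhere.*

*Proof.* We have $b_i(y)\le\bar b_i(y):=F^{-1}\xi_{i,\lfloor Fy\rfloor}$. The first term in (2) is at most $\tau+\mathbf 1\{(i,\lfloor y\rfloor)\in\mathcal M_0\}$, where
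$$\mathcal M_0=\Big\{(i,j):\max_{|z-j|\le J+1}\bar b_i(z)>\tau\Big\}.$$
A union bound gives $\mathbb P((i,j)\in\mathcal M_0)\le CF(F\tau)^{-p}=C\tau^p$.

Let $h'$ be the second term in (2). Let $\vartheta$ range over $\{\tau,2\tau,4\tau,\dots\}$, and put $\bar\vartheta=\max(\vartheta,1)$. Define
$$\mathcal M_{\vartheta,L}=\Big\{(i,j):\int_{(j-1)L}^{(j+2)L}\bar b_i>\vartheta L\Big\}.$$
If $h'(i,y)>2\vartheta$, round the corresponding length in (2) up to a dyadic $L$. Then $L\ge\bar\vartheta$ and $(i,\lfloor y/L\rfloor)\in\mathcal M_{\vartheta,L}$. Hence
$$h'(i,y)^r\le(2\tau)^r+\sum_\vartheta\ \sum_{L\ge\bar\vartheta\text{ dyadic}}(4\vartheta)^r\,\mathbf 1\{(i,\lfloor y/L\rfloor)\in\mathcal M_{\vartheta,L}\}.$$

If $(i,j)\in\mathcal M_{\vartheta,L}$, then a fixed sum of at most $5FL$ of the variables $\xi_{il}$ exceeds $\vartheta F^2L$. The mean of this sum is at most $CFL$. For large $F$ this is at most $\frac12\vartheta F^2L$, because $F\tau\to\infty$. Applying (BE) on residue classes, and using $F\vartheta\ge\bar\vartheta$ and $F^{1-p}\le\tau^p$, we get
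$$\mathbb P\big((i,j)\in\mathcal M_{\vartheta,L}\big)\le\frac{CFL}{(\vartheta F^2L)^p}\le C\tau^p\,\bar\vartheta^{-p}L^{1-p}=:q_{\vartheta,L}.$$

All these sets have a range of dependence bounded independently of $F$, $\vartheta$ and $L$. Since $p>1$ and $2p-1\ge2p\alpha$,
$$\sum_{L\ge\bar\vartheta\text{ dyadic}}\big(q_{\vartheta,L}+(q_{\vartheta,L}/L)^\alpha\big)^{1-\eta}\le C\tau^{p\alpha(1-\eta)}\,\bar\vartheta^{-2p\alpha(1-\eta)}.$$
By the choice of $r$, we have $\sum_\vartheta\vartheta^r\bar\vartheta^{-2p\alpha(1-\eta)}\le C$. So Corollary 6 applies to $g=h^r$, with
$$\Theta\le C\big(\tau^r+\tau^{p\alpha(1-\eta)}\big)\le C\tau^{r/2}=C\mu^r.\qquad∎$$

### 4.2. Linear estimates

Let $\omega(x)=C_0\exp(-\sqrt{1+|x|^2})$, with $C_0=C_0(d)$ so large that $P_t\omega\ge1$ on $[-3,3]^d$ for $0\le t\le1$. We have $\omega(x+z)\le e^{|z|}\omega(x)$ and $|D^j\omega|\le C\omega$ for $j\le3$. Hence any convolution $W$ of $\omega$ with a finite positive measure satisfies
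$$W(x+z)\le e^{|z|}W(x),\qquad P_tW\ge C^{-1}W,\qquad|D^jP_tW|\le CW\tag{11}$$
for $0\le t\le2$ and $0\le j\le3$, with $C=C(d)$.

Fix an integer $T\ge1$, and let $R$ be the least dyadic number with $R^2\ge T/\mu$. Thus $T\le R^2\le4T/\mu$. Given any numbers $\kappa_n(i)\ge0$ for $0\le n<T$ and $i\in Q_R$, define
$$W_n=\sum_{i\in Q_R}\kappa_n(i)\,\omega(\cdot-i),\qquad w_0=0,\qquad w_{n+1}=P_1(w_n+2W_n),$$
$$N_n(i)=\max_{0\le t\le1,\ |x-i|_\infty\le3}\big(|D^2P_tw_n(x)|+|D^3P_tw_n(x)|\big).$$
Both $W_n$ and $w_n$ satisfy (11).

Let $\rho(x)=(1+|x|)^{s-d}$. This weight has the elementary properties
$$\rho(x+z)\le(1+|z|)^d\rho(x),\qquad\sum_{i\in Q_\ell}\rho(i)\le C\ell^s,\qquad\ell^{-d}\sum_{j\in Q_\ell}\rho(j-i)\le C\rho(i).\tag{12}$$
For arrays $g_n(i)$ put
$$\|g\|^r=\frac1{TR^s}\sum_{n=0}^{T-1}\sum_{i\in Q_R}\rho(i)|g_n(i)|^r .$$
By Hölder's inequality and (12),
$$\sum_{n=0}^{T-1}\sum_{i\in Q_R}\rho(i)|g_n(i)|\le CTR^s\|g\|.\tag{13}$$

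**Lemma 8.** *There is $C_1=C_1(d,r)\ge1$ such that $\|N\|\le C_1\|\kappa\|$. Moreover, for every dyadic $\ell$,*
$$\frac1T\sum_{n=0}^T\ell^{-d}\sum_{i\in Q_\ell}w_n(i)\le CT^{1-s/2}R^s\|\kappa\|.\tag{14}$$

*Proof.* Put $w(n+t)=P_t(w_n+2tW_n)$ for $0\le t\le1$. Then $w(0)=0$ and $(\partial_t-\Delta)w=G$, where $G(n+t)=2P_tW_n\le CW_n$.

For $n\ge1$, $t\in[0,1]$ and $t'\in[0,\frac12]$,
$$P_tw_n=P_{t+1-t'}\,w(n-1+t')+2(1-t')P_{t+1}W_{n-1}.$$
At times in $[\frac12,2]$, the heat kernel and its gradient are bounded by $C\omega$. Therefore
$$N_n(i)\le C\big(\omega*|D^2w(n-1+t')|\big)(i)+CW_{n-1}(i).\tag{15}$$
Also $N_0=0$.

Jensen's inequality and the first property in (12) give
$$\sum_i\rho(i)\,(\omega*|g|)(i)^r\le C\int\rho|g|^r,$$
$$\sum_i\rho(i)W_n(i)^r+\int\rho\,W_n^r\le C\sum_{i\in Q_R}\rho(i)\kappa_n(i)^r .$$
Raise (15) to the power $r$, average over $t'$, and sum over $n$ and $i$ with weight $\rho$. These two bounds and (CZ) give $\|N\|\le C_1\|\kappa\|$.

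For $t\ge1$ the heat kernel is at most $Ct^{-s/2}\rho(x)$. Hence $P_t\omega\le Ct^{-s/2}\rho$. Since $w_n=2\sum_{j<n}P_{n-j}W_j$ and $s<2$,
$$\sum_{n=0}^Tw_n(x)\le CT^{1-s/2}\sum_{j=0}^{T-1}\sum_{i\in Q_R}\rho(x-i)\kappa_j(i).$$
Average over $x\in Q_\ell$ and use (12) and (13) to obtain (14). ∎

### 4.3. The barrier

Fix $\varepsilon=1/(2C_1)$. Let $J$ be given by Lemma 4 for $\Lambda=C_2/\varepsilon$, where $C_2=C_2(d)$ is the constant arising in the next proof. Define recursively
$$v_n(x)=(1-2d\mu)n-\mu|x|^2-w_n(x),$$
$$\kappa_n(i)=\mu+\varepsilon N_n(i)+J\,h(i,v_n(i)).\tag{16}$$
The recursion is explicit, because $v_n$ and $N_n$ depend only on $\kappa_0,\dots,\kappa_{n-1}$.

For $0\le t\le1$ put
$$\begin{aligned}\varphi_n(\cdot,t)&=t+P_tv_n-(1+t)P_tW_n\\&=(1-2d\mu)(n+t)-\mu|x|^2-P_t\big(w_n+(1+t)W_n\big).\end{aligned}$$
Then
$$\varphi_n(\cdot,0)=v_n-W_n,\qquad\varphi_n(\cdot,1)=v_{n+1},\qquad(\partial_t-\Delta)\varphi_n=1-P_tW_n .$$

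**Lemma 9.** *We have $U(x,n+t)\ge\varphi_n(x,t)$ for all $x\in\mathbb R^d$, $0\le n<T$ and $0\le t\le1$.*

*Proof.* Assume inductively that $U(\cdot,n)\ge v_n$. This is true for $n=0$. The desired inequality is then strict at $t=0$, since $W_n>0$. It is also strict for $|x|\ge R$, where $\varphi_n<T-\mu R^2\le0$.

If it fails, there is a first contact time $t_0\in(0,1]$ and a contact point $x_0$ with $|x_0|<R$. Choose $i\in Q_R$ with $x_0\in\Box_i$. Let
$$\mathcal C=(i+[-3,3]^d)\times[0,1],\qquad m=\min_{(x,t)\in\mathcal C}P_tW_n(x).$$
By the normalisation of $\omega$, we have $m\ge\kappa_n(i)$. On $\mathcal C$, (11) and (16) give
$$|D^jP_tW_n|\le Cm\quad(0\le j\le3),\qquad|D^2P_tv_n|+|D^3P_tv_n|\le C\mu+N_n(i)\le Cm/\varepsilon .$$

Put $a=\nabla v_n(i)$ and $y_0=v_n(i)$. Since $\partial_tP_tv_n=\Delta P_tv_n$, it follows that on $\mathcal C$,
$$|\nabla P_tv_n-a|\le Cm/\varepsilon,\qquad|P_tv_n-y_0|\le C|a|+Cm/\varepsilon .$$
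All these constants depend only on $d$. So $\varphi_n$ satisfies (3) on $\overline B_2(x_0)\times[0,t_0]$ with $\Lambda=C_2(d)/\varepsilon$.

On $\overline B_1(x_0)$ we have $U(\cdot,n)\ge v_n\ge\varphi_n(\cdot,0)+m$. Finally, $m\ge Jh_J(b_i,y_0)$ by (16). Lemma 4, centred at $x_0$ and with $b=b_i$, excludes the contact. ∎

### 4.4. The size of the correction

Let $X=\|\kappa\|$. It is almost surely finite by Lemma 7. By (16) and Lemma 8,
$$X\le C\mu+\tfrac12X+J\,\big\|h(i,v_n(i))\big\|.\tag{17}$$

For dyadic $\ell\le R$ and $n<T$, the definition of $v_n$ and (11) give
$$[v_n]_\ell\le C\ell^{-d}\sum_{i\in Q_\ell}\Big(1+N_n(i)+\ell^{-2}\big(R^2+w_n(i)\big)\Big).$$
Average this over $n$. Since $\rho\ge c\,\ell^{s-d}$ on $Q_\ell$, (13) shows that the terms $N_n(i)$ contribute at most $C(R/\ell)^sX$. By (14) and $T\le R^2$, the terms $w_n(i)$ contribute at most $C(R/\ell)^2X$. Thus
$$\frac1T\sum_{n<T}\big(1+[v_n]_\ell\big)\le C(R/\ell)^2(1+X).$$

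On $Q_R$ we have $\rho\le C\sum_{\ell\le R}\ell^{s-d}\mathbf 1_{Q_\ell}$, with the sum over dyadic $\ell$. Lemma 7 and the concavity of $x\mapsto x^\beta$ now give
$$\big\|h(i,v_n(i))\big\|^r\le C(1+X)^\beta\,\widetilde Y_R,\qquad\widetilde Y_R:=\sum_{\ell\le R}(\ell/R)^{s-2\beta}Y_\ell .$$
Insert this in (17) and divide by $1+X$. Since $\beta<r$, we obtain
$$\min(X,1)\le C\big(\mu+\widetilde Y_R^{1/r}\big).$$

Since $s>2\beta$, Lemma 7 gives $\mathbb E\widetilde Y_R\le C\mu^r$ and, almost surely, $\limsup_R\widetilde Y_R\le C\mu^r$. Writing $X=X_T$, we conclude that
$$\sup_T\mathbb E\min(X_T,1)\le C\mu,\qquad\limsup_{T\to\infty}\min(X_T,1)\le C\mu\quad\text{a.s.}\tag{18}$$

### 4.5. Conclusion

Put $\gamma=\mu^{1/12}$. Let $x\in\Box_0$, $t\ge\gamma$ and $T=\lceil t\rceil$, so that $T/t\le2/\gamma$. By Lemma 9 and (11), for $t'\in[n,n+1]$ with $n<T$,
$$U(x,t')\ge t'-C\mu T-Cw_{n+1}(0).$$
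Since $U$ is nondecreasing in time, $U(x,t)$ is at least the average of $U(x,t')$ over $t'\in[(1-\gamma)t,t]$. Using (14) with $\ell=1$, and $R^2\le4T/\mu$, we get
$$U(x,t)\ge(1-\gamma)t-C\mu T-\frac{CT^2}{\gamma t}\,\mu^{-s/2}X_T .$$
As $U\ge0$ and $s\le\frac54$, this implies
$$1-\frac{U(x,t)}t\le C\gamma+C\gamma^{-3}\mu^{-5/8}\min(X_T,1).$$
Now $\gamma^{-3}\mu^{3/8}=\mu^{1/8}\le\gamma$. By (18), almost surely
$$\liminf_{t\to\infty}\inf_{x\in\Box_0}\frac{U(x,t)}t\ge1-C\gamma,$$
and $\mathbb EU(x,t)\ge(1-C\gamma)t$ for $x\in\Box_0$ and $t\ge\gamma$.

It remains to bound the mean for $t<\gamma$. With probability at least $1-C\tau^p$ we have $(0,0)\notin\mathcal M_0$, and then $b_0\le\tau$ on $[0,1]$. On this event, $U_t-\Delta U\ge1-\tau$ in $B_1(x)\times(0,1]$. Comparison with the subsolution
$$(x',t)\mapsto(1-\tau)\big(t(1-|x'-x|^2)-d\,t^2\big)$$
gives $U(x,t)\ge(1-\tau)(1-d\,t)\,t$. Since $\tau^p\le\tau\le\gamma$, we again obtain $\mathbb EU(x,t)\ge(1-C\gamma)t$.

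Hypothesis $(H_p)$ is invariant under integer translations in $x$, so the same bounds hold on every $\Box_i$. Finally, $u=FU$ and $\gamma=F^{-\sigma}$ with $\sigma=(p-1)/(48p)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Choose $c_1,a>0$ and $(x_*,y_*)$ such that $\phi\ge c_1$ on $(x_*,y_*)+[-a,a]^{d+1}$. In this section constants may depend on $F$, $\phi$ and the law of $f_{00}$.

### Part (a)

We use a supersolution around a single obstacle, as in [6]. Fix a smooth, even, convex function $\chi$ with $\chi(x)=|x|$ for $|x|\ge1$. Then $|x|\le\chi(x)\le\max(|x|,1)$.

Let $T$ be large and put $G=F\sqrt{2T}\ge1$. For $i\in\mathbb Z$ and $j\ge0$, put $x_1=i+x_*$ and $y_1=j+\frac12+y_*$. Define
$$z(x)=y_1+a\,\chi\Big(\frac{G(x-x_1)}a\Big)-\frac F2(x-x_1)^2,\qquad|x-x_1|\le\sqrt{2T}.$$
Then $z\ge y_1\ge0$, and $z\ge FT$ at the two endpoints.

For $|x-x_1|\ge a/G$ we have $z''+F=0$. For $|x-x_1|\le a/G$ we have $z''+F\le CT$ and $z\in[y_1,y_1+a]$, so that $f(x,z)\ge c_1f_{ij}$. Hence $z$ is a stationary supersolution as soon as $f_{ij}\ge C_3T$, for a suitable constant $C_3$. Since $u\le FT$ up to time $T$, comparison then gives
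$$u(x,T)\le y_1+a+F\sqrt{2T}\,|x-x_1|\qquad\text{for }|x-x_1|\le\sqrt{2T}.\tag{19}$$

Fix $\epsilon\in(0,1)$. For dyadic $T$, let $E_T$ be the event that $f_{ij}\ge C_3T$ for some $(i,j)$ with $|i|\le\epsilon\sqrt T$ and $\epsilon T/2<j\le\epsilon T$. These events are independent. For large $T$,
$$\mathbb P(E_T)\ge c_\epsilon\min\big\{1,\ T^{3/2}\,\mathbb P(f_{00}\ge C_3T)\big\}.$$
The sum over dyadic $T$ diverges because $\mathbb Ef_{00}^{3/2}=\infty$. By the Borel–Cantelli lemma, infinitely many $E_T$ occur almost surely. Then (19) gives
$$\liminf_{t\to\infty}\frac{u(x,t)}t\le\epsilon(1+\sqrt2F)\qquad\text{for every }x.$$
Let $\epsilon\to0$ along a sequence. ∎

### Part (b)

Extend $u^R$ by zero outside $B_R$. The Dirichlet problem is the gradient flow of the energy $\sum_i\mathcal H_i$, where
$$\mathcal H_i(v)=\int_{\Box_i}\Big(\frac12|\nabla v|^2+\int_0^{v(x)}f(x,y)\,dy-Fv\Big)dx .$$
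Hence $\sum_i\mathcal H_i(u^R(\cdot,t))\le0$ for all $t$.

Let $\Box_i'=i+x_*+[-a,a]^d\subset\Box_i$. By Poincaré's inequality there is a constant $M$ such that every nonnegative $v\in H^1(\Box_i)$ satisfies
$$(F+1)\int_{\Box_i}v\le M\int_{\Box_i'}v+M\|\nabla v\|_{L^2(\Box_i)}\le M\int_{\Box_i'}v+\frac12\int_{\Box_i}|\nabla v|^2+\frac{M^2}2 .$$
For $x\in\Box_i'$ and $y\ge0$,
$$\int_0^yf(x,y')\,dy'\ge2ac_1\sum_{0\le j<\lfloor y\rfloor}f_{ij}\ge My-\zeta_i,$$
where
$$\zeta_i=M+\sup_{n\ge0}\sum_{0\le j<n}(M-2ac_1f_{ij}).$$
The $\zeta_i$ are identically distributed. They are integrable by (KW), since $\mathbb Ef_{00}=\infty$.

Combining these bounds gives $\int_{\Box_i}v\le\mathcal H_i(v)+\zeta_i+M^2/2$. Take $v=u^R(\cdot,t)$ and sum over the cells that meet $B_R$. We obtain
$$\mathbb E\int u^R(x,t)\,dx\le CR^d\qquad\text{for all }R\ge1,\ t>0 .$$

For $|i|\le R/2$, comparison and stationarity give $\mathbb E\int_{\Box_i}u^R\ge\mathbb E\int_{\Box_0}u^{R/2}$. Hence $\mathbb E\int_{\Box_0}u^{R/2}(x,t)\,dx\le C$. Let $R\to\infty$ and then $t\to\infty$. By monotone convergence and stationarity, $\sup_tu(\cdot,t)$ is almost surely locally integrable.

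Finally, $\Delta u=u_t+f-F\ge-F$. The sub-mean-value inequality upgrades local integrability to local boundedness. ∎

## 6. Proof of Theorem 3

Put $g(x,t)=f(x,u(x,t))$ and $w=Ft-u$. Then
$$w_t-\Delta w=g,\qquad w(\cdot,0)=0,\qquad0\le w\le Ft .$$
These fields are stationary and ergodic under shifts by $\mathbb Z^d$. Write $\langle\cdot\rangle=\mathbb E\int_{\Box_0}\cdot\,dx$, so that $\bar u(t)=Ft-\langle w(t)\rangle$. Constants in this section are independent of $F$ and $t$.

*Step 1: the Hessian controls the force.* We have
$$\xi_{ij}^2\le1+\sum_{\vartheta\text{ dyadic}}4\vartheta^2\,\mathbf 1\{\xi_{ij}>\vartheta\},$$
and the set $\{\xi>\vartheta\}$ is $C\vartheta^{-p}$-sparse. The assumption $p>4p_d$ means that $p\alpha>2$. So Corollary 6 applies to $(i,y)\mapsto\xi_{i,\lfloor y\rfloor}^2$, with $\Theta\le C$.

Apply it to $v=u(\cdot+x,t)$ for $x\in\Box_0$, noting that $g(i+x,t)\le\xi_{i,\lfloor v(i)\rfloor}$. Integrate over $x$ and use Jensen's inequality. With $\Omega_\ell=[-\ell-\frac12,\ell+\frac12]^d$, this gives
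$$\ell^{-d}\int_{\Omega_\ell}g^2\le Y_\ell\Big(1+\ell^{-d}\int_{\Omega_\ell}\big(|D^2w|+\ell^{-2}Ft\big)\Big)^\beta .$$
Let $\ell\to\infty$. By the ergodic theorem and $\beta<1$, at every positive time,
$$\langle g^2\rangle\le C\big(1+\langle|D^2w|\rangle\big).\tag{20}$$

*Step 2: the force controls the Hessian.* The interior $L^2$ estimate for the heat equation with zero initial data reads
$$\int_0^t\!\!\int_{B_R}\big(w_t^2+|D^2w|^2\big)\le C\int_0^t\!\!\int_{B_{2R}}\big(g^2+R^{-4}w^2\big),\qquad C=C(d).$$
Take expectations, divide by $R^d$ and let $R\to\infty$. We get
$$\frac1t\int_0^t\langle w_t^2+|D^2w|^2\rangle\le CA,\qquad A:=\frac1t\int_0^t\langle g^2\rangle .$$
Here $A<\infty$, because $g\le\max_{0\le j\le Ft}f_{0j}$ on $\Box_0\times[0,t]$. By (20) and the Cauchy–Schwarz inequality, $A\le C(1+\sqrt A)$. Therefore
$$\int_0^t\langle g^2+w_t^2\rangle\le Ct.\tag{21}$$

Since $\mathbb Ew$ is periodic in $x$, averaging the equation gives
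$$\langle w(t)\rangle=\int_0^t\langle g\rangle\le Ct .\tag{22}$$
This is the first assertion of the theorem.

*Step 3: identifying the mean force.* We have $Fg=gu_t+gw_t$ and
$$\int_0^tgu_t\,dt'=\int_0^{u(x,t)}f(x,y)\,dy .$$
So (21) and (22) give
$$\Big|F\langle w(t)\rangle-\Big\langle\int_0^{u(x,t)}f(x,y)\,dy\Big\rangle\Big|\le Ct.\tag{23}$$
By the definition of $\bar f$,
$$\Big|\Big\langle\int_0^{Ft}f(x,y)\,dy\Big\rangle-\bar fFt\Big|\le C.\tag{24}$$

Put $M=\mathbb Ef_{00}+1$ and
$$\zeta=\sup_{n\ge0}\sum_{0\le j<n}\big(f_{0,\lfloor Ft\rfloor-j}-M\big).$$
By (KW), $\mathbb E\zeta\le C$. For $x\in\Box_0$,
$$0\le\int_{u(x,t)}^{Ft}f(x,y)\,dy\le\sum_{j=\lfloor u(x,t)\rfloor}^{\lfloor Ft\rfloor}f_{0j}\le M\big(w(x,t)+2\big)+\zeta .$$
By (22), the average $\langle\cdot\rangle$ of the right-hand side is at most $C(1+t)$. Together with (23) and (24), this yields
$$\big|F\langle w(t)\rangle-\bar fFt\big|\le C(1+t).$$
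Dividing by $F$ completes the proof. ∎
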